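\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\fii{\varphi}
\newcommand\LOR{\bigvee}
\newcommand\ET{\bigwedge}
\newcommand\eq{\leftrightarrow}
\newcommand\bd{{\boxdot}}
\newcommand\nn{{\sim}}
\newcommand\lgc[1]{\mathbf{#1}}
\newcommand\CF{\mathrm{CF}}
\newcommand\EF{\mathrm{EF}}
\newcommand\SF{\mathrm{SF}}
\newcommand\sys[2]{#1\text-#2}
\newcommand\np{\mathrm{NP}}
\newcommand\conp{\mathrm{coNP}}
\newcommand\psp{\mathrm{PSPACE}}
\newcommand\Ext{\mathrm{Ext}}
\newcommand\VR{\mathrm V}
\newcommand\RR{\mathrm R}
\newcommand\itp{\mathrm{Itp}}
\newcommand\cK{\mathcal K}
\newcommand\cT{\mathcal T}
\newcommand\ob[1]{\overline{#1}}
\DeclareMathOperator\Sub{Sub}
\DeclareMathOperator\Dec{Dec}
\DeclareMathOperator\Cons{Cons}
\DeclareMathOperator\Some{Some}
\DeclareMathOperator\Most{Most}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

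\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title{Logics of bounded branching and classical interpolation:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Je\v r\'abek determined the complexity of extension rules and Visser's rules in extended Frege ($\EF$) systems for
basic logics of bounded branching, and he conditionally separated $\EF$ from substitution Frege ($\SF$) for all logics
included in $\lgc{S4.2GrzBB_2}$, $\lgc{GL.2BB_2}$, or $\lgc T_2+\lgc{KC}$. We give a short proof of both theorems that
treats modal and superintuitionistic logics together. It rests on two observations. First, the operation of attaching
a root to Kripke models is computed by a Boolean circuit, and any nonclassical proof supplies a classically provable
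invariant of this circuit. Second, composing a circuit with itself a constant number of times brings any interpolation
problem to the special form that occurs in Je\v r\'abek's characterization. In particular, this special form is as
hard as general interpolation for classical $\EF$.
\end{abstract}

\section{Introduction}

No superpolynomial lower bounds are known for Frege or extended Frege ($\EF$) systems in classical logic. In modal and
superintuitionistic logics, the disjunction property provides a way to obtain them. Buss and Mints~\cite{bm} showed
that a provable disjunct can be extracted from an intuitionistic proof of a disjunction in polynomial time, and Buss
and Pudl\'ak~\cite{bp} derived conditional lower bounds from results of this kind. Hrube\v s~\cite{hru-mod,hru-int}
proved unconditional exponential bounds. Je\v r\'abek extended the extraction of disjuncts to the extension rules of
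extensible modal logics~\cite{ej:ext}, and showed that substitution Frege ($\SF$) is exponentially stronger than $\EF$
in all transitive modal and superintuitionistic logics of unbounded branching~\cite{ej:sfef}.

Logics of bounded branching are the subject of Je\v r\'abek~\cite{ej:bb}, which has two main theorems. The first says
that for basic logics of branching~$k$, finding a valid conclusion of a $t$-ary extension rule or Visser's rule from a
proof of its premise is equivalent to a special case $\RR_{k,t}$ of interpolation for classical $\EF$. The second says
that for a large class of logics, a simulation of $\SF$ by $\EF$ would imply $\psp=\np$, along with two further
collapses.

The original argument closes a given proof under modus ponens, necessitation, and certain unsound rules attached to the
branching axioms. It turns the closures into Boolean valuations and checks the axioms one at a time, using a normal
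form for extensible logics that comes from canonical formulas. This is then repeated inside $\EF$, with circuits that
iterate the closure to a fixed point, and adapted once more to monotone interpolation. Logics without the disjunction
property are reached through Ramsey-type lemmas on trees and a translation to positive formulas, and
superintuitionistic logics through the G\"odel translation.

We replace all this by a formalization of the usual semantic proof of the disjunction property: take a countermodel for
each disjunct, and put a new root below them. The truth values at the new root are Boolean functions of those at the
old roots. For each axiom in the given proof, we write down the constant-size table of values that its subformulas can
take in a model. These tables are preserved when a root is attached. Since they have constant size, classical $\EF$ can
verify this, whatever the axiom is. The result is an instance of ordinary interpolation, with one set of variables for
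each countermodel (Lemma~\ref{lem:inv}). A short induction on~$k$ converts it to an instance of $\RR_{k,t}$
(Lemma~\ref{lem:gap}). The same two lemmas, applied to a single family of tautologies, give all parts of the separation
theorem.

We obtain slightly more than~\cite{ej:bb}. The problem $\RR_{k,t}$ turns out to be equivalent to unrestricted
interpolation. Moreover, the results on constructing proofs and on monotone circuits hold in the superintuitionistic
case in the same form as in the modal case (cf.\ \cite[Rem.~8.7, Thm.~8.15]{ej:bb}).

Several ingredients are borrowed. Proposition~\ref{prop:hard} is Je\v r\'abek's reduction, and the tautologies in
Section~\ref{sec:sep}, their $\SF$ proofs, and the final dualization are adapted from his paper; we include full
proofs. Disjoint copies of variables also appear there, as a consequence of the main argument
\cite[Thm.~5.8]{ej:bb}. Translating proofs by means of fresh atoms for subformulas goes back to
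Hrube\v s~\cite{hru-int}, and it was developed by Akbar Tabatabai and Jalali~\cite{atj,at}. Those translations use one
set of atoms subject to Horn conditions, whereas we use several sets subject to arbitrary clauses read off from models.
Lemma~\ref{lem:gap} is similar in spirit to the combinatorial gap theorem of Barto and Kozik~\cite{bk}, which we do not
use.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:summary} states the two theorems. We construct the
invariant in Section~\ref{sec:inv}, finish the proof of the first theorem in Section~\ref{sec:itp}, and prove the
second in Section~\ref{sec:sep}. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Logics and models}\label{sec:logics}

A \emph{logic} is a finitely axiomatizable normal extension of $\lgc{K4}$, or a finitely axiomatizable extension of
$\lgc{IPC}$; see~\cite{cz} for background. We write $\bd\fii$ for $\fii\land\Box\fii$. We work in three
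\emph{settings}: irreflexive modal ($*=\bullet$), reflexive modal ($*=\circ$), and intuitionistic. \emph{In the
intuitionistic setting, the symbols $\Box$ and $\bd$ are to be deleted from all formulas.} The intuitionistic
connectives are $\land,\lor,\to,\top,\bot$, with $\neg\fii$ standing for $\fii\to\bot$.

A \emph{model} $M$ is a transitive (or intuitionistic) Kripke model with a distinguished root, from which all other
points are accessible. The truth value of $\fii$ at the root is $M(\fii)$. An \emph{$L$-model} satisfies all theorems
of~$L$ at all points. By the canonical model construction, if $L\nvdash\fii\to\psi$, then $M(\fii)=1$ and $M(\psi)=0$
for some $L$-model~$M$.

A \emph{join} of models $M_0,\dots,M_{t-1}$, $t\ge0$, is their disjoint union with a new root added below. The root is
irreflexive if $*=\bullet$, and reflexive otherwise. Its valuation is arbitrary, subject to persistence in the
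intuitionistic setting. A modal logic $L_0$ is \emph{$*$-extensible} if $L_0$-models are closed under joins in the
setting~$*$. (This agrees with the definition by general frames in~\cite{ej:bb}, as the definable sets of an
$L_0$-model form an $L_0$-frame.)

For $k\ge1$ and formulas $\fii_0,\dots,\fii_k$, put
\begin{equation}\label{eq:bb}
\delta=\LOR_{i\le k}\bd\fii_i,\qquad\delta_i=\LOR_{j\ne i}\bd\fii_j,\qquad\beta_i=\bd\fii_i\to\delta_i,\qquad
\chi=\LOR_{i\le k}\Box\beta_i\to\delta.
\end{equation}
The modal \emph{branching axiom} $\lgc{BB}_k$ is $\Box\chi\to\LOR_i\Box\delta_i$. The intuitionistic one is
$\chi\to\delta$; it axiomatizes the Gabbay--de Jongh logic $\lgc T_k$. A \emph{basic logic of branching~$k$} is either
$\lgc T_k$, or $L_0\oplus\lgc{BB}_k$ with $L_0$ $*$-extensible. We consider it in the corresponding setting.

\begin{Lem}\label{lem:join}
Let $t\le k$. If all instances of the branching axiom hold throughout $M_0,\dots,M_{t-1}$, they hold throughout every
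join of these models. Thus the models of a basic logic of branching~$k$ are closed under joins of at most $k$ models.
\end{Lem}
\begin{proof}
Assume the new root satisfies $\Box\chi$. Then the root of each $M_u$ satisfies~$\delta$. In the intuitionistic setting
this is immediate from the axiom. In the modal settings, the axiom gives some $\Box\delta_i$ there, hence
$\Box\beta_i$, hence $\delta$ by~$\chi$. So some $\fii_{j_u}$ holds throughout~$M_u$. Choose $i\le k$ different from
all the~$j_u$. Then $\delta_i$ holds at all old points, which settles the irreflexive case.

A reflexive new root must satisfy~$\delta$, for otherwise $\beta_i$ holds everywhere, and $\chi$ yields $\delta$ after
all. This settles the intuitionistic case. In the modal case, some $\bd\fii_j$ now holds everywhere, which gives
$\Box\delta_{i'}$ for any $i'\ne j$.
\end{proof}

The axiom $\lgc{.2}$ is $\Diamond\bd\fii\to\Box(\fii\lor\Diamond\fii)$, and $\lgc{KC}$ is $\neg\fii\lor\neg\neg\fii$.
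For a Boolean assignment~$e$, let $\cT_e$ be the least class that contains the one-point model (join of no models)
with valuation~$e$, and is closed under binary joins. Its members are finite binary trees with valuation $e$ at all
leaves. We write $\cT_1$ if $e$ makes all variables true.

\begin{Lem}\label{lem:trees}
All members of $\cT_e$ are models of $\lgc{GL.2BB_2}$, $\lgc{S4.2GrzBB_2}$, or $\lgc T_2+\lgc{KC}$, according to the
setting.
\end{Lem}
\begin{proof}
Finite trees of the respective kind validate $\lgc{GL}$, $\lgc{S4Grz}$, or $\lgc{IPC}$, and the branching axiom holds
by Lemma~\ref{lem:join}. Every formula has the same value at all leaves, and every point is a leaf or sees one. This
makes all instances of $\lgc{.2}$ or $\lgc{KC}$ true.
\end{proof}

\subsection{Proof complexity}

A Frege system for $L$ consists of finitely many axiom schemata, modus ponens, and, in the modal case, necessitation.
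The system $\sys L\EF$ adds extension axioms, $\sys L\SF$ adds the substitution rule, and $\sys L\CF$ operates with
circuits in place of formulas. We identify circuits that unfold to the same formula; this is decidable in polynomial
time, and $\sys L\CF$ has a rule for passing between such circuits. Up to p-equivalence, the systems do not depend on
the choice of axioms, and $\sys L\EF$ and $\sys L\CF$ coincide on formulas~\cite{ej:sfef}. Without a prefix, $\CF$ and
$\EF$ are the classical systems. A system \emph{weakly simulates} another if its shortest proofs are at most
polynomially longer; otherwise the latter has \emph{superpolynomial speed-up} over it.

The logic $L$ and the numbers $k,t$ are always fixed. A proof is \emph{short} if it can be constructed in polynomial
time from the data at hand. In particular, substitution instances of a fixed theorem have short proofs, and so do true
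Boolean circuits without variables.

A circuit is \emph{monotone} if it uses only $\land,\lor,\top,\bot$. It is \emph{monotone in $\vec w$} if it is built
by these connectives from $\vec w$ and from subcircuits not containing~$\vec w$. For Boolean $C$ monotone in the
displayed arguments, induction on $C$ gives short proofs of
$\ET_i(\fii_i\to\psi_i)\to(C(\vec\fii)\to C(\vec\psi))$; we refer to this as \emph{monotonicity}. Likewise, there are
short proofs of $C(\Box\vec\fii)\to\Box C(\vec\fii)$ for monotone~$C$, and of the equivalence of a Boolean circuit with
its negation normal form. When we argue informally ``in $\CF$'', the argument consists of polynomially many uses of
these facts and of fixed tautologies.

We also need a standard application of the Kolmogorov--Friedman translation~\cite{fri}; compare
\cite[Thm.~3.9]{ej:sfef}.

\begin{Lem}\label{lem:fri}
A $\CF$ proof of $\ET_j(\mu_j\to\nu_j)\to\nu$, where $\mu_j,\nu_j,\nu$ are monotone, can be converted in polynomial
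time to an $\sys{\lgc{IPC}}\CF$ proof.
\end{Lem}
\begin{proof}
Write $\nn\fii$ for $\fii\to\nu$, and let $\fii^N$ result from $\fii$ by prefixing every subcircuit with~$\nn\nn$. This
turns classical axioms and modus ponens into instances of fixed schemata and rules derivable in $\lgc{IPC}$, so we can
translate the proof line by line. For monotone~$\mu$, we prove $\mu^N\eq\nn\nn\mu$ by induction on~$\mu$. Consequently,
$\ET_j(\mu_j\to\nu_j)$ implies its own translation, and $\nu^N$ implies~$\nu$.
\end{proof}

\subsection{Disjunction properties}

Let $\vec s=(s_{l,i})_{l<m,\,i\le k}$ be variables arranged in $m$ \emph{blocks} of size $k+1$. The formulas
\[\Some(\vec s)=\ET_{l<m}\LOR_{i\le k}s_{l,i},\qquad\Most(\vec s)=\ET_{l<m}\ET_{i<j\le k}(s_{l,i}\lor s_{l,j})\]
say that each block has at least one true entry, and at most one false entry, respectively. We consider the following
rules, each with one premise and $t$ conclusions indexed by $u<t$:
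\begin{align*}
\ET_{v<m}B^*(\chi_v)\to\LOR_{u<t}\Box\fii_u&\Bigm/\ET_{v<m}\bd\chi_v\to\fii_u,\tag{$\Ext^*_t$}\\
\ET_{v<t}(\fii_v\to\psi_v)\to\LOR_{u<t}\fii_u&\Bigm/\ET_{v<t}(\fii_v\to\psi_v)\to\fii_u,\tag{$\VR_t$}\\
\LOR_{u<t}F_u&\Bigm/F_u,\tag{$\itp_t$}\\
\Some(\vec s)\to\LOR_{u<t}C_u(\vec s)&\Bigm/\Most(\vec s)\to C_u(\vec s).\tag{$\RR_{k,t}$}
\end{align*}
The \emph{extension rule} $\Ext^*_t$ is modal, with $B^\bullet(\chi)=\Box\chi$ and $B^\circ(\chi)=(\chi\eq\Box\chi)$.
Its case $t=2$, $m=0$ is the disjunction property. \emph{Visser's rule} $\VR_t$ is intuitionistic, and the last two
rules are classical. In $\RR_{k,t}$, the $C_u$ are monotone circuits. In the \emph{interpolation rule} $\itp_t$, the
$F_u$ are circuits in disjoint sets of variables; they can be made formulas by naming their gates with new variables.

For a rule $R$ and a proof system~$P$, consider as input an instance of $R$ with a $P$-proof of its premise. The
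problem $\Dec(R,P)$ asks for the index of a provable conclusion, and $\Cons(R,P)$ for a $P$-proof of a conclusion. We
write $\equiv$ for mutual polynomial-time many-one reducibility of search problems, and $\equiv_s$ if the reductions
are \emph{strict}, i.e., leave the answer unchanged. A problem is \emph{subsumed by a total $\conp$ search problem} if
some $\conp$ predicate accepts at least one answer for each input, and accepts only correct answers. For a classical
rule with $t=2$, $\Dec(R,P)$ amounts to a disjoint $\np$ pair, whose $u$th member consists of the inputs where
conclusion $1-u$ is falsifiable. Strict reductions are then reductions of pairs.

We handle $\Dec$ and $\Cons$ at the same time. Write $(R,P)\preceq(R',P')$ if an input for $(R,P)$ can be mapped in
polynomial time to an input for $(R',P')$, in such a way that any $P'$-proof of the $u$th new conclusion can be
converted in polynomial time to a $P$-proof of the $u$th original conclusion. This relation is transitive. It yields a
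strict reduction between the $\Dec$ problems, and a reduction between the $\Cons$ problems.

\section{Summary of main results}\label{sec:summary}

The first theorem includes \cite[Thm.~3.1]{ej:bb}. The equivalences with $\itp_t$, and the statement about $\Cons$ for
$\lgc T_k$, are additions.

\begin{Thm}\label{thm:rules}
Let $k\ge t\ge2$, and let $L$ be a basic logic of branching~$k$. Let $R$ be $\Ext^*_t$ in the modal settings, and
$\VR_t$ for $L=\lgc T_k$. Then $\Dec(R,\sys L\CF)$ is subsumed by a total $\conp$ search problem, and
\begin{gather*}
\Dec(R,\sys L\CF)\equiv_s\Dec(\RR_{k,t},\CF)\equiv_s\Dec(\itp_t,\CF),\\
\Cons(R,\sys L\CF)\equiv\Cons(\RR_{k,t},\CF)\equiv\Cons(\itp_t,\CF).
\end{gather*}
\end{Thm}

The second is \cite[Thm.~3.2]{ej:bb}, with the conditions on circuits from \cite[Thm.~6.3]{ej:bb} written out. In the
superintuitionistic case, \cite{ej:bb} proves a weaker form of~(iii). A language is \emph{monotone} if it is closed
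under changing zeros to ones.

\begin{Thm}\label{thm:sep}
Let $\lgc{K4}\subseteq L\subseteq\lgc{GL.2BB_2}$, $\lgc{K4}\subseteq L\subseteq\lgc{S4.2GrzBB_2}$, or
$\lgc{IPC}\subseteq L\subseteq\lgc T_2+\lgc{KC}$. Then $\sys L\SF$ has superpolynomial speed-up over $\sys L\EF$,
unless all of the following hold.
\begin{enumerate}
\item $\psp=\np=\conp$.
\item The disjoint $\np$ pairs $\Dec(\RR_{2,2},\CF)$ and $\Dec(\itp_2,\EF)$ are complete disjoint $\psp$ pairs under
nonuniform polynomial-time reductions.
\item For every monotone $P\in\psp$, there are polynomial-size monotone circuits $C^\forall_n(\vec w,\vec s)$ and
$C^\exists_n(\vec w,\vec s)$, where $\vec s$ has blocks of size~$3$, such that for all $\vec w\in\{0,1\}^n$,
\begin{align}
\vec w\in P&\iff\forall\vec s\,\bigl(\Some(\vec s)\to C^\forall_n(\vec w,\vec s)\bigr)
  \iff\forall\vec s\,\bigl(\Most(\vec s)\to C^\forall_n(\vec w,\vec s)\bigr),\label{eq:all}\\
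\vec w\in P&\iff\exists\vec s\,\bigl(\Some(\vec s)\land C^\exists_n(\vec w,\neg\vec s)\bigr)
  \iff\exists\vec s\,\bigl(\Most(\vec s)\land C^\exists_n(\vec w,\neg\vec s)\bigr),\label{eq:ex}
\end{align}
and there are polynomial-size $\CF$ proofs of
\begin{equation}\label{eq:both}
\Some(\vec s)\land C^\exists_n(\vec w,\neg\vec s)\land\Some(\vec s\,')\to C^\forall_n(\vec w,\vec s\,').
\end{equation}
If $P$ is defined by $\exists\vec q\,\alpha_n(\vec w,\vec q)$, or by $\forall\vec q\,\gamma_n(\vec w,\vec q)$, for
given polynomial-size circuits monotone in~$\vec w$, we can also arrange polynomial-size $\CF$ proofs of, respectively,
\begin{align}
\alpha_n(\vec w,\vec q)\land\Some(\vec s)&\to C^\forall_n(\vec w,\vec s),\label{eq:alpha}\\
\Some(\vec s)\land C^\exists_n(\vec w,\neg\vec s)&\to\gamma_n(\vec w,\vec q).\label{eq:gamma}
\end{align}
For arbitrary $P\in\psp$, the same holds with all requirements of monotonicity in $\vec w$ dropped.
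\end{enumerate}
\end{Thm}

\section{An invariant of joins}\label{sec:inv}

An \emph{atom} is a variable, a modal circuit of the form $\Box\fii$, or an intuitionistic circuit of the form
$\fii\to\psi$. Let $S$ be a finite set of circuits closed under subcircuits, and let $x$ be a tuple of Boolean
variables $x_\fii$ indexed by the atoms in~$S$. For any other circuit $\fii$ whose atoms are in~$S$, let $x_\fii$ be
the Boolean circuit obtained by replacing its outermost atoms with these variables. In the intuitionistic setting,
$x_\fii$ is monotone. The \emph{type} of a model $M$ is the assignment $x_\fii=M(\fii)$.

Take $t$ copies $x^0,\dots,x^{t-1}$ of~$x$, and a Boolean variable $a_p$ for each variable $p\in S$. We define a tuple
of polynomial-size circuits $J=J(x^0,\dots,x^{t-1},a)$ by the truth conditions at the root of a join. Here $J_\fii$
denotes $x_\fii$ with $J$ substituted for~$x$.
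\begin{alignat*}{3}
&\text{Irreflexive:}&\qquad J_p&=a_p,&\qquad J_{\Box\fii}&=\ET_{u<t}x^u_{\bd\fii}.\\
&\text{Reflexive:}&J_p&=a_p,&J_{\Box\fii}&=J_\fii\land\ET_{u<t}x^u_{\bd\fii}.\\
&\text{Intuitionistic:}&J_p&=a_p\land\ET_{u<t}x^u_p,&J_{\fii\to\psi}&=(J_\fii\to J_\psi)\land\ET_{u<t}x^u_{\fii\to\psi}.
\end{alignat*}
In all settings, we have short $\CF$ proofs of
\begin{equation}\label{eq:basic}
J_{\fii\to\psi}\land J_\fii\to J_\psi,\qquad J_{\Box\fii}\to x^u_\fii.
\end{equation}
The intuitionistic reading of the latter is $J_\fii\to x^u_\fii$, which holds for atoms by definition and in general by
monotonicity.

\begin{Lem}\label{lem:inv}
Assume one of the following.
\begin{itemize}
\item[\textup{(a)}] $L$ is a basic logic of branching $k\ge t$, and $\cK$ is the class of all $L$-models.
\item[\textup{(b)}] $L$ is as in Theorem~\ref{thm:sep}, $t=2$, and $\cK=\cT_1$ in the setting given by
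Lemma~\ref{lem:trees}.
\end{itemize}
Given an $\sys L\CF$ proof of~$\theta$, we can construct in polynomial time a set $S\ni\theta$ and a Boolean circuit
$\Gamma(x)$ such that:
\begin{enumerate}
\item The type of every model from $\cK$ satisfies $\Gamma$.
\item There are short $\CF$ proofs of $\ET_{u<t}\Gamma(x^u)\to\Gamma(J)\land J_\theta$.
\item In case \textup{(a)}, any $\CF$ proof of $\Gamma(x)\land x_H\to x_\fii$ can be converted in polynomial time to an
$\sys L\CF$ proof of $H\to\fii$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $S$ consist of the subcircuits of $\bd\eta$ for all lines $\eta$ of the proof.

Consider a line $\eta=\sigma\alpha$, where $\alpha$ is one of the finitely many axioms, and $\sigma$ a substitution.
For a model~$M$, let $M^\sigma$ be the model on the same frame that evaluates each $p$ as $M$ evaluates~$\sigma p$.
There is a class $\cK_\eta$ of $L$-models which is closed under $t$-ary joins and contains $M^\sigma$ for all
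$M\in\cK$. In case~(a), take $\cK_\eta=\cK$, using Lemma~\ref{lem:join}. In case~(b), take $\cK_\eta=\cT_e$, where
$e(p)$ is the value of $\sigma p$ in the one-point member of~$\cT_1$, using Lemma~\ref{lem:trees}. Define the
\emph{table}
\[T_\eta=\bigl\{\{\xi\in\Sub(\alpha):N(\xi)=1\}:N\in\cK_\eta\bigr\}.\]
It depends only on~$\alpha$ and, in case~(b), on the values of $e$ on the variables of~$\alpha$. So there are finitely
many possible tables, and we build them into the algorithm. The circuit
\[\Gamma_\eta(x)=\ET_{\substack{I\subseteq\Sub(\alpha)\\I\notin T_\eta}}
  \Bigl(\ET_{\xi\in I}x_{\sigma\xi}\to\LOR_{\xi\in\Sub(\alpha)\smallsetminus I}x_{\sigma\xi}\Bigr)\]
says that the values $x_{\sigma\xi}$ are those of the formulas $\xi\in\Sub(\alpha)$ at the root of some
$N\in\cK_\eta$. Let $\Gamma$ be the conjunction of $\Gamma_\eta$ for all axiom lines~$\eta$, and of $x_{\bd\eta}$ for
all lines~$\eta$.

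(i): Each $M\in\cK$ is an $L$-model, and $M(\sigma\xi)=M^\sigma(\xi)$.

(ii): We first derive $\Gamma_\eta(J)$ for an axiom line $\eta=\sigma\alpha$. The circuits $J_{\sigma\xi}$,
$\xi\in\Sub(\alpha)$, are constant-size expressions in the $x^u_{\sigma\xi}$ and the $J_{\sigma p}$, $p\in\Sub(\alpha)$.
Regard the latter as independent Boolean values. Suppose that for each $u$, the values $x^u_{\sigma\xi}$ come from a
model $N_u\in\cK_\eta$. Form the join of the $N_u$ in which $p$ has value $J_{\sigma p}$ at the root. In the
intuitionistic setting, this is allowed provided $J_{\sigma p}\to x^u_{\sigma p}$ for all $p$ and~$u$. The join belongs
to $\cK_\eta$, and by induction on~$\xi$, the value of $\xi$ at its root is $J_{\sigma\xi}$. Thus $\Gamma_\eta(J)$
follows from the $\Gamma_\eta(x^u)$ and \eqref{eq:basic} by an instance of one of finitely many fixed tautologies.

Next, we derive $J_{\bd\eta}$ for all lines $\eta$ in order. In the modal settings, $J_{\Box\eta}$ follows from
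$J_\eta$ and the hypotheses $x^u_{\bd\eta}$, so it suffices to derive $J_\eta$. For an axiom line, it follows from
$\Gamma_\eta(J)$, as every member of $T_\eta$ contains~$\alpha$. For modus ponens, use \eqref{eq:basic}. For
necessitation from~$\eta'$, we already have $J_{\Box\eta'}$. This gives $\Gamma(J)$, and in particular~$J_\theta$.

(iii): Substitute each atom $\psi$ for~$x_\psi$. The given proof becomes an $\sys L\CF$ proof; in the intuitionistic
setting, we apply Lemma~\ref{lem:fri} before substituting. It remains to prove the substituted conjuncts of~$\Gamma$.
These are the circuits $\bd\eta$, which the original proof provides, and instances of the formulas
$\ET I\to\LOR(\Sub(\alpha)\smallsetminus I)$ with $I\notin T_\eta$. By completeness, these finitely many formulas are
theorems of~$L$.
\end{proof}

\begin{Prop}\label{prop:upper}
For $L$ and $R$ as in Theorem~\ref{thm:rules}, $(R,\sys L\CF)\preceq(\itp_t,\CF)$, and $\Dec(R,\sys L\CF)$ is subsumed
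by a total $\conp$ search problem.
\end{Prop}
\begin{proof}
Let $\theta$ be the premise of an instance of~$R$, and $H\to\fii_u$ its conclusions. Apply Lemma~\ref{lem:inv} to the
given proof of~$\theta$, and put
\[F_u=\Gamma(x^u)\land x^u_H\to x^u_{\fii_u}.\]
We prove $\LOR_uF_u$ in $\CF$. Assume all $F_u$ are false, and set all $a_p$ to~$1$. Then $J_\theta$ holds.

For $\Ext^*_t$, all $x^u_{\bd\chi_v}$ are true. Hence $J_{\Box\chi_v}$ is true if $*=\bullet$, and equivalent to
$J_{\chi_v}$ if $*=\circ$. So the antecedent of $\theta$ holds under~$J$. We get $J_{\Box\fii_u}$ for some~$u$, and
then $x^u_{\fii_u}$ by \eqref{eq:basic}, a contradiction.

For $\VR_t$, all $J_{\fii_v}$ are false by \eqref{eq:basic}, and all $x^u_{\fii_v\to\psi_v}$ are true. Hence $J_H$
holds, and $J_\theta$ makes some $J_{\fii_u}$ true, a contradiction.

Lemma~\ref{lem:inv}(iii) converts proofs of $F_u$ to proofs of $H\to\fii_u$. Since the $F_u$ have disjoint variables,
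one of them is a tautology, so ``$F_u$ is a tautology'' is the required $\conp$ predicate.
\end{proof}

\section{Interpolation and the rules $\RR_{k,t}$}\label{sec:itp}

The next lemma replaces a universal quantifier by one that ranges over the assignments satisfying $\Some$, or equally
well over those satisfying $\Most$.

\begin{Lem}\label{lem:gap}
Fix $k\ge0$. Given a Boolean circuit $F(\vec w,\vec y)$, we can construct in polynomial time a circuit
$C(\vec w,\vec s)$ monotone in~$\vec s$, where $\vec s$ has blocks of size $k+1$, tuples of circuits $E(\vec y)$ and
$Y(\vec w,\vec s)$, and $\CF$ proofs of
\begin{gather}
\Most(E(\vec y)),\label{eq:g1}\\
C(\vec w,E(\vec y))\to F(\vec w,\vec y),\label{eq:g2}\\
\Some(\vec s)\land F(\vec w,Y(\vec w,\vec s))\to C(\vec w,\vec s).\label{eq:g3}
\end{gather}
If $F$ is monotone in~$\vec w$, then $C$ is a monotone circuit.
\end{Lem}
\begin{proof}
We suppress~$\vec w$, and assume $\vec y=y_0,\dots,y_{n-1}$ with $n\ge1$. Write $F$ in negation normal form as
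$G(\vec y,\neg\vec y)$, with $G$ monotone in the $2n$ displayed arguments. If $F$ is monotone in~$\vec w$, then $G$ is
a monotone circuit.

We proceed by induction on~$k$. For $k=0$, take a single variable~$s$, and let $C=s$, $E=\bot$, and $Y$ be arbitrary.

Suppose we have $C,E,Y$ for~$k$. Take $n$ disjoint copies $\vec s^{\,j}$ of~$\vec s$, and let $\vec s\,'$ consist of
all their blocks, each enlarged by a new variable $s^j_{l,k+1}$. Put
\[Z_j=\LOR_ls^j_{l,k+1},\qquad C'=G\bigl(Z_0,\dots,Z_{n-1},C(\vec s^{\,0}),\dots,C(\vec s^{\,n-1})\bigr).\]
Let $E'$ assign $y_j$ to $s^j_{l,k+1}$, and $\neg y_j\lor E_{l,i}$ to $s^j_{l,i}$ for $i\le k$. Let $Y'$ select the
first of the tuples $\vec Z,Y(\vec s^{\,0}),\dots,Y(\vec s^{\,n-1})$ that falsifies~$F$, or $\vec Z$ if there is none.
We verify the three properties in $\CF$.

\eqref{eq:g1}: Consider a block of the $j$th copy under~$E'$. If $y_j$ is false, only the new entry is false. If $y_j$
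is true, the new entry is true, and the others are as in~$E$.

\eqref{eq:g2}: Assume $F(\vec y)$ is false, and substitute $E'$ for~$\vec s\,'$. Then $Z_j$ equals~$y_j$. If $y_j$ is
true, $C(\vec s^{\,j})$ equals $C(E)$, which is false; so $C(\vec s^{\,j})\to\neg y_j$. By monotonicity, $C'$ implies
$G(\vec y,\neg\vec y)$, and is therefore false.

\eqref{eq:g3}: Assume $\Some(\vec s\,')$ and $F(Y')$, so that $F$ holds for all the $n+1$ tuples. If $Z_j$ is false, we
have $\Some(\vec s^{\,j})$, and hence $C(\vec s^{\,j})$. So $\neg Z_j\to C(\vec s^{\,j})$. Since
$G(\vec Z,\neg\vec Z)$ holds, monotonicity gives~$C'$.

Each of the $k$ steps increases the size of the circuits and proofs polynomially.
\end{proof}

For $k\ge1$, $\Most$ implies $\Some$, and the lemma gives
\begin{equation}\label{eq:gap}
\forall\vec y\,F\iff\forall\vec s\,\bigl(\Some(\vec s)\to C\bigr)\iff\forall\vec s\,\bigl(\Most(\vec s)\to C\bigr).
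\end{equation}

\begin{Prop}\label{prop:itp}
For $k\ge t\ge2$, $(\itp_t,\CF)\preceq(\RR_{k,t},\CF)$.
\end{Prop}
\begin{proof}
Given a proof of $\LOR_uF_u(\vec y^{\,u})$, apply Lemma~\ref{lem:gap} to each $F_u$ with $\vec w$ empty. We get
$C_u,E_u,Y_u$ with disjoint tuples~$\vec s^{\,u}$; let $\vec s$ be their union. Substituting $Y_u$ for $\vec y^{\,u}$
and using \eqref{eq:g3}, we obtain a proof of $\Some(\vec s)\to\LOR_uC_u$. Given a proof of $\Most(\vec s)\to C_u$,
substitute $E_v$ for $\vec s^{\,v}$ for all $v<t$, and derive $F_u$ by \eqref{eq:g1} and~\eqref{eq:g2}.
\end{proof}

The last reduction follows \cite[Lemmas 5.7, 8.3, 8.4]{ej:bb}.

\begin{Prop}\label{prop:hard}
For $L$ and $R$ as in Theorem~\ref{thm:rules}, $(\RR_{k,t},\CF)\preceq(R,\sys L\CF)$.
\end{Prop}
\begin{proof}
We are given a $\CF$ proof of $\Some(\vec s)\to\LOR_uC_u(\vec s)$. For each block~$l$, let $\delta_l$, $\beta_{l,i}$,
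$\chi_l$ be the formulas $\delta,\beta_i,\chi$ from \eqref{eq:bb} for new variables $q_{l,0},\dots,q_{l,k}$. Put
$Q=\ET_l\delta_l$ and $\fii_u=C_u(\vec\beta)$.

In the modal settings, $B^*(\chi_l)$ implies $\Box\chi_l\lor\neg\chi_l$. Both disjuncts imply
$\LOR_i\Box\beta_{l,i}$, the first by $\lgc{BB}_k$, and the second by the definition of~$\chi_l$. Thus we have short
proofs of the successive implications
\[\ET_lB^*(\chi_l)\to\Some(\Box\vec\beta)\to\LOR_uC_u(\Box\vec\beta)\to\LOR_u\Box\fii_u.\]
This is a premise of $\Ext^*_t$ with conclusions $H\to\fii_u$, where $H=\ET_l\bd\chi_l$.

In the intuitionistic setting, put $H=\ET_u(\fii_u\to Q)$ and $X_l=\LOR_i\beta_{l,i}$, and write $\nn\psi$ for
$\psi\to Q$. Lemma~\ref{lem:fri} gives a proof of $\ET_lX_l\to\LOR_u\fii_u$, hence of $H\to\nn\ET_lX_l$. Now $\nn X_l$
implies $X_l\to\delta_l$, hence $\delta_l$ by the branching axiom, hence $X_l$, hence~$Q$. So $\nn\nn X_l$ is provable
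for each~$l$, and therefore so is $\nn\nn\ET_lX_l$. Thus $H$ implies~$Q$, which implies $\ET_lX_l$ and
$\LOR_u\fii_u$. This is a premise of $\VR_t$ with conclusions $H\to\fii_u$.

In all settings, $Q\to H$ has a short proof, so a proof of $H\to\fii_u$ gives a proof of $Q\to\fii_u$. By
Lemma~\ref{lem:join} for the empty join, $L$ is valid in the one-point frame. We can therefore make the proof classical
by replacing each $\Box\psi$ with $\top$ if $*=\bullet$, and with $\psi$ if $*=\circ$; an intuitionistic proof needs no
change. We get a $\CF$ proof of
\[\Some(\vec q)\to C_u(\vec\beta'),\qquad\text{where }\beta'_{l,i}=q_{l,i}\to\LOR_{j\ne i}q_{l,j}.\]
Substitute $\ET_{j\ne i}s_{l,j}$ for $q_{l,i}$, and assume $\Most(\vec s)$. Then $\Some(\vec q)$ holds. If $s_{l,i}$ is
false, $q_{l,i}$ is the only true entry of its block, so $\beta'_{l,i}$ is false. Thus $\beta'_{l,i}\to s_{l,i}$, and
$C_u(\vec s)$ follows by monotonicity.
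\end{proof}

Propositions \ref{prop:upper}, \ref{prop:itp}, and~\ref{prop:hard} form a cycle of reductions. This proves
Theorem~\ref{thm:rules}.

\section{Separations}\label{sec:sep}

Throughout this section, $L$ is as in Theorem~\ref{thm:sep}. Quantified Boolean formulas $\Phi(\vec p)$ are prenex, with
distinct bound variables and a matrix in negation normal form. Let $\ob\Phi$ be the negation of $\Phi$ written in this
form. We give each variable $r$ a twin~$r'$, which stands for~$\neg r$, and each bound variable a further
variable~$z_r$.

\begin{Def}
If $\Phi$ is quantifier-free, $A_\Phi$ results from $\Phi$ by replacing each $\neg r$ with~$r'$. Further,
\begin{align*}
A_{\forall r\,\Psi}&=\bd r\lor\bd r'\to A_\Psi,\\
A_{\exists r\,\Psi}&=\Box(A_\Psi\to z_r)\to\Box(\bd r\to z_r)\lor\Box(\bd r'\to z_r),\\
\theta_\Phi&=\ET_i(\Box p_i\lor\Box p'_i)\to\Box A_\Phi\lor\Box A_{\ob\Phi}.
\end{align*}
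\end{Def}

These are variants of the circuits in \cite[\S4]{ej:bb}. The variable $z_r$ avoids a second occurrence of $A_\Psi$, as
in \v Svejdar's proof~\cite{sve} of Statman's theorem, so that $\theta_\Phi$ is a formula of linear size. The twins let
us use countermodels in which all variables are true at the leaves.

\begin{Lem}\label{lem:sf}
The formulas $\theta_\Phi$ have short $\sys{\lgc{K4}}\SF$ proofs, and short $\sys{\lgc{IPC}}\SF$ proofs in the
intuitionistic setting.
\end{Lem}
\begin{proof}
For quantifier-free~$\Phi$, use induction on $\Phi$ and the schema
\[(\Box A\lor\Box A')\land(\Box B\lor\Box B')\to\Box(A\land B)\lor\Box(A'\lor B').\]
We then add quantifiers one at a time. By symmetry, let $\Phi=\exists r\,\Psi$. Put $A=A_\Psi$ and $B=A_{\ob\Psi}$, and
let $D$ be the antecedent of~$\theta_\Phi$. We have a proof of
$D\land(\Box r\lor\Box r')\to\Box A\lor\Box B$.

For $\rho\in\{r,r'\}$, the substitution rule gives $D\to\Box A[\rho/\top]\lor\Box B[\rho/\top]$. For any
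formula~$\xi$, induction on $\xi$ gives a short Frege proof of $\bd\rho\to(\xi\eq\xi[\rho/\top])$. Hence we obtain
$D\to\Box(\bd\rho\to A)\lor\Box(\bd\rho\to B)$. Combining the two choices of~$\rho$,
\[D\to\Box(\bd r\to A)\lor\Box(\bd r'\to A)\lor\Box(\bd r\lor\bd r'\to B).\]
The last disjunct is $\Box A_{\ob\Phi}$. Each of the other two implies $A_\Phi$, and hence $\Box A_\Phi$ by
transitivity. Each quantifier adds polynomially many symbols to the proof.
\end{proof}

\begin{Lem}\label{lem:counter}
If $\Phi(\vec w)$ is false for a Boolean tuple~$\vec w$, there is $M\in\cT_1$ with more than one point such that
$M(A_\Phi)=0$, $p_i$ holds throughout $M$ whenever $w_i=1$, and $p'_i$ holds throughout $M$ whenever $w_i=0$.
\end{Lem}
\begin{proof}
By induction on the number of quantifiers. Whenever we add a root, we give $p_i$ the value $w_i$ and $p_i'$ the value
$\neg w_i$ there, and make all other variables false. If $\Phi$ is quantifier-free, take the join of two leaves. If
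$\Phi=\forall r\,\Psi$, take the model for a false instance $\Psi(\vec w,b)$; it satisfies $\bd r\lor\bd r'$.

If $\Phi=\exists r\,\Psi$, join the models for $\Psi(\vec w,0)$ and $\Psi(\vec w,1)$. Then redefine $z_r$, which does
not occur in $A_\Psi$, to hold exactly at the leaves and at the points satisfying $A_\Psi$. The result is in~$\cT_1$,
and its root satisfies $\Box(A_\Psi\to z_r)$. The two old roots refute $\bd r'\to z_r$ and $\bd r\to z_r$,
respectively.
\end{proof}

\begin{Lem}\label{lem:np}
Given an $\sys L\CF$ proof of $\theta_\Phi$, we can construct in polynomial time Boolean circuits $N^+(\vec w,x)$ and
$N^-(\vec w,x)$ such that:
\begin{enumerate}
\item $\neg N^+(\vec w,x^0)\lor\neg N^-(\vec w,x^1)$ has a short $\CF$ proof.
\item $\Phi(\vec w)\iff\exists x\,N^+(\vec w,x)$, and $\neg\Phi(\vec w)\iff\exists x\,N^-(\vec w,x)$.
\item If $\Phi=\exists\vec r\,\fii(\vec p,\vec r)$ with $\fii$ quantifier-free, then
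$\fii(\vec w,\vec r)\to\neg N^-(\vec w,x)$ has a short $\CF$ proof.
\end{enumerate}
\end{Lem}
\begin{proof}
Take $\Gamma$ from case (b) of Lemma~\ref{lem:inv}, and put
\begin{gather*}
W(\vec w,x)=\ET_i\bigl((w_i\to x_{\bd p_i})\land(\neg w_i\to x_{\bd p'_i})\bigr),\\
N^+=\Gamma\land W\land\neg x_{A_{\ob\Phi}},\qquad N^-=\Gamma\land W\land\neg x_{A_\Phi}.
\end{gather*}

(i): Assume $N^+(\vec w,x^0)$ and $N^-(\vec w,x^1)$, and set all $a_p$ to~$1$. Then $J_{\theta_\Phi}$ holds, and $W$
gives $J_{\Box p_i}\lor J_{\Box p'_i}$ for each~$i$. By \eqref{eq:basic}, we get $x^1_{A_\Phi}$ or
$x^0_{A_{\ob\Phi}}$, a contradiction.

(ii): The implications from left to right follow from Lemmas \ref{lem:counter} and~\ref{lem:inv}(i). Their converses
then follow from~(i).

(iii): Let $c$ be the type of the one-point member of~$\cT_1$. Then $\Gamma(c)$ is true, so it has a short proof. Put
$X=J(c,c,a)$, where $a$ assigns $w_i,\neg w_i,r_j,\neg r_j$ to $p_i,p_i',r_j,r_j'$, respectively, and $0$ to all other
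variables. Lemma~\ref{lem:inv}(ii) gives a proof of $\Gamma(X)$. For each of the listed variables~$q$, both $X_q$ and
$X_{\bd q}$ are equivalent to~$a_q$. So $W(\vec w,X)$ holds. Moreover, under~$X$, all the antecedents
$\bd r_j\lor\bd r'_j$ of $A_{\ob\Phi}$ are true, and its matrix is equivalent to $\neg\fii(\vec w,\vec r)$. By
\eqref{eq:basic}, $\fii(\vec w,\vec r)$ implies $N^+(\vec w,X)$. Now substitute $X$ for $x^0$ in~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Assume that $\sys L\EF$ weakly simulates $\sys L\SF$. By Lemma~\ref{lem:sf}, all $\theta_\Phi$ have $\sys L\CF$ proofs
of polynomial size.

(i): To certify that a closed $\Phi$ is true, guess such a proof and a satisfying assignment of the resulting~$N^+$.
This puts a $\psp$-complete problem in $\np$, and $\psp$ is closed under complement.

(ii): Every disjoint $\psp$ pair is separated by some $P\in\psp$. Define $P$ on inputs of length $n$ by a
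polynomial-size $\Phi_n(\vec p)$, and take a proof of $\theta_{\Phi_n}$ as advice. Substituting an input $\vec w$ into
Lemma~\ref{lem:np}(i), we obtain an instance of $\itp_2$ with a proof of its premise. Its first conclusion is a
tautology iff $\vec w\notin P$, and its second iff $\vec w\in P$. This is a reduction to $\Dec(\itp_2,\CF)$, hence to
$\Dec(\itp_2,\EF)$, and by Proposition~\ref{prop:itp} to $\Dec(\RR_{2,2},\CF)$.

(iii): Let $P$ be monotone. If no $\alpha_n$ is given, (i) provides an existential definition $\alpha$ of~$P$, and we
take $\vec v\le\vec w\land\alpha(\vec v,\vec q)$ with $\vec v,\vec q$ quantified, which can be written monotonically
in~$\vec w$. By naming the gates of~$\alpha_n$, we express $\exists\vec q\,\alpha_n$ as $\Phi=\exists\vec r\,\fii$ for a
formula~$\fii$, in such a way that $\CF$ derives $\fii$ from $\alpha_n$ when the gates are substituted for their names.
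Lemma~\ref{lem:np} gives an existential definition $N^-$ of the complement of~$P$, with polynomial-size proofs of
$\alpha_n(\vec w,\vec q)\to\neg N^-(\vec w,x)$. Put
\[F(\vec w;\vec v,x)=\LOR_i(w_i\land\neg v_i)\lor\neg N^-(\vec v,x).\]
This circuit is monotone in~$\vec w$. The statement $\forall\vec v,x\,F$ says that all $\vec v\ge\vec w$ are in~$P$,
which is equivalent to $\vec w\in P$. By monotonicity of $\alpha_n$, there are polynomial-size proofs of
$\alpha_n(\vec w,\vec q)\to F(\vec w;\vec v,x)$. Let $C^\forall_n$ be the circuit that Lemma~\ref{lem:gap} gives for $F$
and $k=2$. Then \eqref{eq:all} is \eqref{eq:gap}, and \eqref{eq:alpha} follows from~\eqref{eq:g3}.

We obtain $C^\exists_n$ by duality. The circuit
\[U(\vec w;\vec q,\vec s\,')=\gamma_n(\vec w,\vec q)\land\bigl(\neg\Some(\vec s\,')\lor C^\forall_n(\vec w,\vec s\,')\bigr)\]
is a universal definition of $P$ monotone in~$\vec w$; omit $\gamma_n$ if none is given. Hence the negation normal form
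of $\neg U(\neg\vec w;\vec q,\vec s\,')$ is an existential definition, monotone in~$\vec w$, of the monotone language
$\{\vec w:\neg\vec w\notin P\}$. Apply the previous paragraph to this definition to get a circuit~$\tilde C$, and let
$C^\exists_n$ be its De Morgan dual, so that $C^\exists_n(\vec w,\neg\vec s)$ is equivalent to
$\neg\tilde C(\neg\vec w,\vec s)$. Negating \eqref{eq:all} for $\tilde C$ at $\neg\vec w$ gives~\eqref{eq:ex}.
Contraposing \eqref{eq:alpha} for $\tilde C$ at $\neg\vec w$ gives a proof of
\[\Some(\vec s)\land C^\exists_n(\vec w,\neg\vec s)\to U(\vec w;\vec q,\vec s\,'),\]
which contains both \eqref{eq:both} and~\eqref{eq:gamma}. Adding unused blocks gives the two circuits the same
variables.

For arbitrary~$P$, leave out the variables $\vec v$, take $F=\neg N^-(\vec w,x)$, and argue in the same way.
\end{proof}

\begin{Rem}
The proof of (i) runs in nondeterministic time polynomial in the size of the proof of $\theta_\Phi$. Thus, as
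in~\cite{ej:bb}, the speed-up is $2^{n^{\Omega(1)}}$ if $\psp\nsubseteq\mathrm{NSUBEXP}$.
\end{Rem}

\section{Conclusion}\label{sec:concl}

In the upper bounds above, the logic is used only through the closure of a class of its models under joins. The bound
on branching determines how many models may be joined, and hence the arity of the resulting interpolation problem. We
have kept to the two main theorems of~\cite{ej:bb}, and have not reproved the variant of the separation for logics
defined by dense subreductions \cite[Thm.~7.7]{ej:bb}.

The separations remain conditional. The complexity of the plain disjunction property also remains open, since
Proposition~\ref{prop:hard} needs the hypotheses~$H$. In view of Theorem~\ref{thm:rules}, part of
\cite[Question~9.1]{ej:bb} now takes the following form.

\begin{Que}
Let $L$ be a basic logic of branching $k\ge2$. Is it as hard to decide the disjunction property for $\sys L\CF$ as to
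solve the interpolation problem for classical $\EF$?
\end{Que}

\end{document}
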